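\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{prob}[defin]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Geometry of Amplitude Numerators]{Geometry of Amplitude Numerators\\ for Gluons and Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N20, 81U20, 14M15}

\begin{document}

\begin{abstract}
We prove that the tree amplitudes of Yang--Mills theory and of Einstein gravity in four dimensions are determined up to scaling by vanishing conditions on their numerators, for any number of particles and any helicities. Factorization, permutation symmetry and the mass dimension are not assumed. For gluons the conditions are locality and decay under BCFW shifts, which settles a four-dimensional form of a conjecture of Rodina. For gravitons we add the absence of collinear divergences. We also show that the MHV gravity numerator is the only polynomial of its degree whose order along each collinear flat is at least the nullity of that flat. This repairs a conjecture of Koefler, Oktem, Paranjape, Trnka and Zacovic, which fails from seven particles on.
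\end{abstract}
\maketitle

\section{Introduction}

A tree-level scattering amplitude is a rational function whose possible poles are known in advance, so all of its content lies in its numerator. The canonical form of a convex polytope has the same shape, and there the numerator, called the adjoint, can be recovered from its zeros. Kohn and Ranestad \cite{KR20} proved this for facet hyperplanes in general position. Br\"user and Weigert \cite{BW25} treated all polytopes by prescribing an order of vanishing along every flat of the arrangement and showing that these orders pass to residues. We apply their idea to the amplitudes of gluons and gravitons.

For $n\geq 4$ the kinematics of $n$ massless particles, called \emph{legs}, form the variety
\[
X_n:=\Big\{(\lambda,\tl)\in(\C^2)^n\times(\C^2)^n \;\Big|\; \sum_{a=1}^n\lambda_a\tl_a^{\top}=0\Big\}.
\]
We write $\an{ab}:=\det(\lambda_a,\lambda_b)$ and $[ab]:=\det(\tl_a,\tl_b)$. A rational function on $X_n$ has \emph{helicities} $h=(h_1,\dots,h_n)$ if it is invariant under $\SL_2\times\SL_2$ and if rescaling leg $a$ to $(t\lambda_a,t^{-1}\tl_a)$ multiplies it by $t^{-2h_a}$. The \emph{BCFW shift} $(a,b)$ of \cite{BCFW05} is
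\[
\tl_a\mapsto\tl_a-w\tl_b,\qquad \lambda_b\mapsto\lambda_b+w\lambda_a .
\]
We denote by $\deg_{ab}f$ the degree in $w$ of $f$ along the shift of a general point. Here the degree of a quotient is the difference of the degrees.

The best studied case is the MHV amplitude of gravitons, where exactly two legs $a,b$ have negative helicity. It equals $\an{ab}^8N_n/\Delta_n$ with $\Delta_n:=\prod_{c<d}\an{cd}$ \cite{Hod12}. For $n\geq5$ the \emph{Hodges numerator} $N_n$ is a non-zero element of the space $V_n$ of bracket polynomials on $X_n$ that have degree $\binom n2-n-3$ in the angle brackets, degree $n-3$ in the square brackets, and helicity $(5-n)/2$ in each leg. It was conjectured in \cite{KOPTZ25}, and verified there for $n=5,6$, that $N_n$ spans the subspace of $V_n$ lying in all ideals $(\an{cd},[cd])$. Mai and Zhang \cite{MZ26} disproved this for $n=7,8$, and Koefler, Ventura and Yu \cite{KVY26} for all $n\geq7$. Mai and Zhang also proved that $N_n$ is determined in $V_n$ by its collinear residues, and that among the alternating elements of $V_n$ it is determined by decay under one shift.

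These results do not reach other helicities, where new poles appear. In that generality Rodina \cite{Rod19} conjectured that Yang--Mills amplitudes are fixed by locality and their behaviour under shifts, so that factorization would be a consequence. He proved this at leading order in a soft expansion, and \cite{CR19} gives evidence of the same kind for other theories. A different characterization, by gauge invariance and power counting in general dimension, is given in \cite{AHRT18}. Together these works raise the following problem.

\begin{prob}\label{prob}
Characterize the tree amplitudes of gluons and gravitons, for all $n$ and all helicities, by vanishing conditions that refer neither to the values of their residues nor to a permutation symmetry.
\end{prob}

To state our answer, fix a spin $\sigma\in\{1,2\}$. A \emph{channel} is a splitting $T|T^c$ of the legs into two sets of size at least two. It defines the function
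\[
s_T:=\sum_{a<b\in T}\an{ab}[ab]=s_{T^c}.
\]
For $\sigma=2$ every channel is \emph{allowed}. For $\sigma=1$ we order the legs cyclically and allow only intervals. Let $\Pi$ be the product of all allowed $s_T$. If $\Gamma$ is a trivalent tree with the legs as leaves and all its inner edges give allowed channels, let $s_\Gamma$ be the product over these channels. Put $\gamma_{ab}:=1$ if $\sigma=1$ and $a,b$ are neighbours, and $\gamma_{ab}:=2$ otherwise. Finally, $K_S$ is the locus where the momenta of the legs in $S$ are collinear, $L_S$ is the larger locus where only the $\lambda_a$ with $a\in S$ are proportional, and $\mu$ denotes the order of vanishing. Precise definitions follow in Section~\ref{sec:prelim}.

\begin{defin}\label{def:W}
For $h\in\{\pm\sigma\}^n$ let $W(h)$ be the space of rational functions $M$ on $X_n$ with helicities $h$ and the following properties.
\begin{itemize}
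\item[(L)] Near each point at which no spinor is zero, $M=\sum_\Gamma f_\Gamma/s_\Gamma$ with functions $f_\Gamma$ that are regular at this point.
\item[(U)] $\deg_{ab}M\leq-\gamma_{ab}$ whenever $h_a\leq h_b$.
\item[(C)] If $\sigma=2$, then $\mu_{K_S}(M)\geq0$ for all $S$ with $2\leq|S|\leq n-3$.
\end{itemize}
\end{defin}

All three are vanishing conditions on the numerator $\Pi M$. Locality (L) places it in the ideal generated by the $\Pi/s_\Gamma$. The ultraviolet condition (U) prescribes orders along certain $L_S$ for its homogeneous components, see Lemma~\ref{lem:chart}. The collinear condition (C) prescribes orders along the $K_S$, and extends the pair condition of \cite{KOPTZ25} to larger sets.

\begin{thm}\label{thm:main}
Let $n\geq4$ and $h\in\{\pm\sigma\}^n$. If both signs occur at least twice in $h$, then $W(h)$ is one-dimensional. It is spanned by the colour-ordered Yang--Mills tree amplitude if $\sigma=1$ and by the Einstein tree amplitude if $\sigma=2$. Otherwise $W(h)=0$.
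\end{thm}

\begin{cor}
Every $M\in W(h)$ factorizes on its poles into tree amplitudes with fewer legs. It has mass dimension $4-n$ if $\sigma=1$. If $\sigma=2$, it has mass dimension $2$ and is symmetric in legs of equal helicity.
\end{cor}

For MHV gravitons we can do without (L) and (C), and interpolate inside $V_n$. The pairs in a set $S$ form a flat of the matroid of the complete graph. This flat has nullity $\binom{|S|}2-(|S|-1)=\binom{|S|-1}2$, which turns out to be the right order.

\begin{thm}\label{thm:mhv}
Let $n\geq5$. For every set $S$ of legs with $2\leq|S|\leq n-2$ the Hodges numerator satisfies
\begin{equation}\label{eq:nullity}
\mu_{L_S}(N)\geq\binom{|S|-1}{2}.
\end{equation}
Conversely, every $N\in V_n$ that satisfies \eqref{eq:nullity} for the sets with $|S|=n-2$ is a multiple of $N_n$.
\end{thm}

For $|S|=n-2$ the inequality says that $N/\Delta_n$ decays like $w^{-2}$ under a shift. For alternating $N$ any decay implies this rate \cite{MR15}. So Theorem~\ref{thm:mhv} contains the shift criterion of \cite{MZ26} and removes its symmetry hypothesis.

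Theorem~\ref{thm:main} has two limitations. Rodina's conjecture is stated with polarization vectors in general dimension, and our theorem treats only functions of four-dimensional spinors. Moreover, we do not know whether (C) can be replaced by fixing the mass dimension.

Section~\ref{sec:prelim} collects the geometry of $X_n$ that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:mhv} in Section~\ref{sec:mhv}. The examples in Section~\ref{sec:ex} show that several hypotheses cannot be weakened.

\section{Acknowledgements}
The plan of our proofs is taken from \cite{BW25}: bound the order term by term in an expansion adapted to a flat, pass the bounds to residues, and compare residues along a connected graph. An induction through the locus $\lambda_i=\lambda_j$ was proposed for MHV numerators in \cite[Section 3]{KOPTZ25}. Higher orders of vanishing on spinor varieties were used to constrain numerators in \cite{DP22}. The absence of collinear divergences in gravity is a known fact \cite{ASS11,BK12}.

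\section{Preliminaries and Notation}\label{sec:prelim}

Let $X_n^*\subseteq X_n$ be the open set where the $\lambda_a$ span $\C^2$. It is a vector bundle over the matrices of rank two and has dimension $4n-4$, while its complement has dimension $3n-1$. Hence $X_n$ is an irreducible complete intersection. It is singular only where both $\lambda$ and $\tl$ have rank at most one. This happens in codimension $2n-5$, so $X_n$ is normal. The locus where some spinor is zero has codimension two. In particular (L) implies that $\Pi M$ is regular on $X_n$.

Exchanging $\lambda$ and $\tl$ is called \emph{parity}. It turns the shift $(a,b)$ into $(b,a)$ and identifies $W(h)$ with $W(-h)$.

Let $K$ be an irreducible subvariety that meets the smooth locus. For a regular function $f$ we let $\mu_K(f)$ be its multiplicity at a general point of $K$, and we extend $\mu_K$ to quotients as a valuation. The order of a regular function cannot decrease when we pass to a subvariety of $K$ or restrict the function to a smooth subvariety.

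\begin{defin}
For $2\leq|S|\leq n-2$ let $L_S$ be the closure of the set of points of $X_n^*$ where the $\lambda_a$ with $a\in S$ are proportional.

Now partition the legs into $m\geq4$ blocks. Given a point of $X_m$ with spinors $\lambda_B,\tl_B$ for each block $B$, put $\lambda_a=\ell_a\lambda_B$ and $\tl_a=\tilde\ell_a\tl_B$ for $a\in B$, where the numbers $x_a:=\ell_a\tilde\ell_a$ sum to $1$ over each block. The closure of these points is the \emph{collinear locus} of the partition. It is denoted $K_S$ if the blocks are $S$ and singletons.
\end{defin}

All these varieties are irreducible. Near a general point of $K_S$ write $\lambda_a=\ell_a(1,z_a)$ and $\tl_a=\tilde\ell_a(1,\tilde z_a)$ for $a\in S$. These functions are part of a local coordinate system, since the equations of $X_n$ can be solved for two spinors $\tl_c$ with $c\notin S$. The locus $K_S$ is given by equality of all $z_a$ and of all $\tilde z_a$, and
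\begin{equation}\label{eq:local}
s_T=\sum_{a<b\in T}x_ax_b(z_a-z_b)(\tilde z_a-\tilde z_b)\qquad\text{for }T\subseteq S.
\end{equation}
The next lemma shows that no other channel vanishes there.

\begin{lem}\label{lem:blocks}
If neither $T$ nor $T^c$ lies in a block, then $s_T$ does not vanish identically on the collinear locus of the partition.
\end{lem}
\begin{proof}
Put $\xi_B:=\sum_{a\in T\cap B}x_a$ for general $x_a$. Each $\xi_B$ is $0$, $1$ or a general number. At least two of them differ from $0$ and at least two differ from $1$, so no value is taken by all blocks but one. Hence there are four distinct blocks with $\xi_A\neq\xi_B$ and $\xi_C\neq\xi_D$. Setting the spinors of all other blocks to zero gives
\[
s_T=(\xi_A\xi_B+\xi_C\xi_D)s_{AB}+(\xi_A\xi_C+\xi_B\xi_D)s_{AC}+(\xi_A\xi_D+\xi_B\xi_C)s_{AD}.
\]
The only relation among these three functions on $X_4$ is that their sum is zero. The last two coefficients differ by $(\xi_A-\xi_B)(\xi_C-\xi_D)\neq0$.
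\end{proof}

Hyperplane arrangements enter through the following chart. For a leg $a$ let $Y_a\subseteq X_n$ be the affine space given by
\[
\lambda_a=(0,1),\quad \tl_a=-\sum_{c\neq a}z_cu_c,\qquad \lambda_c=(1,z_c),\quad \tl_c=u_c\quad(c\neq a),
\]
where $\sum_{c\neq a}u_c=0$. By $\SL_2$ and rescaling of legs, the open set where no $\an{ac}$ vanishes is locally a product of $Y_a$ with a smooth variety. So functions with helicities, and their orders, can be studied on $Y_a$. With $u_T:=\sum_{c\in T}u_c$ we have
\begin{equation}\label{eq:linear}
s_T=\sum_{c\in T}z_c\det(u_T,u_c)\qquad\text{for }a\notin T.
\end{equation}
For general $u$ this is a linear form in $z$ that involves exactly the variables in $T$.

\begin{lem}\label{lem:chart}
Let $f\neq0$ be a regular function with helicities $h$ that is homogeneous of degree $\alpha$ in the angle brackets. On $Y_a$ it is invariant under simultaneous translation of the $z_c$ and homogeneous of degree $\alpha+2h_a$ in $z$. Its degree in $z_b$ is $\deg_{ab}f$, and for $S=\{a,b\}^c$ we have
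\[
\mu_{L_S}(f)=\alpha+2h_a-\deg_{ab}f .
\]
\end{lem}
\begin{proof}
Translations come from the elements of $\SL_2$ that fix $\lambda_a$. The substitution $z\mapsto tz$ is obtained by applying $\operatorname{diag}(1,t)$ to $\lambda$ and then rescaling leg $a$ by $t^{-1}$. The shift $(a,b)$ is $z_b\mapsto z_b+w$. If we translate one $z_c$ with $c\in S$ to zero, then $L_S$ becomes the $z_b$-axis. The order of a homogeneous polynomial along this axis is its total degree minus its degree in $z_b$.
\end{proof}

The left side is symmetric in $a$ and $b$. Splitting into homogeneous components, we get $\deg_{ab}f-\deg_{ba}f=2(h_a-h_b)$ for regular functions with helicities, and thus for their quotients. For such functions (U) is therefore equivalent to
\begin{equation}\label{eq:U}
\deg_{ab}M\leq-\gamma_{ab}+2\max\{0,h_a-h_b\}\qquad\text{for all }a\neq b,
\end{equation}
and the inequalities for $(a,b)$ and $(b,a)$ imply each other.

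From now on let $n\geq5$ in this section. Then the complement of $X_n^*$ has codimension at least two, so each $\an{ab}$, and by parity each $[ab]$, defines a prime divisor. We call these the \emph{two-particle divisors}. If $3\leq|T|\leq n-3$, then $s_T$ defines a prime divisor as well. Indeed, \eqref{eq:linear} is irreducible on $Y_a$ because its coefficients are coprime, and $s_T$ does not vanish on any divisor $\an{ac}=0$ by Lemma~\ref{lem:blocks}.

A shift $(a,b)$ leaves $s_T$ unchanged unless the channel separates $a$ and $b$. We need to know when the degree drops on a divisor.

\begin{lem}\label{lem:drop}
Let $b\in T$ and $a\notin T$. Then $\deg_{ab}s_T=1$. The coefficient of $w$ vanishes identically on $\an{ij}=0$ only if $a\in\{i,j\}$, say $a=i$, and $T=\{j,b\}$ or $T^c=\{i,j\}$.
\end{lem}
\begin{proof}
The coefficient is $\det\big(\tl_b,\sum_{c\in T}\an{ac}\tl_c\big)$. Fix a general $\lambda$ with $\an{ij}=0$. The coefficient vanishes for all $\tl$ only if the vectors $e_b$ and $v:=\sum_{c\in T}\an{ac}e_c$ are dependent modulo the row space of $\lambda$. Write a relation as $\alpha v_c+\beta\delta_{bc}=\det(\nu,\lambda_c)$ for all $c$. The entry $c=a$ shows that $\nu$ is a multiple of $\lambda_a$. Outside the listed cases, both $T^c\setminus\{a\}$ and $T\setminus\{b\}$ contain a leg $c$ with $\an{ac}\neq0$. The first gives $\nu=0$ and the second gives $\alpha=0$. Then $\beta=0$ too.
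\end{proof}

Finally we set up the passage to $n-1$ legs. Rescaling leg $j$ moves a general point of the divisor $\an{ij}=0$ into $\{\lambda_i=\lambda_j\}$. We identify this set with $X_{n-1}\times\C^2$ by merging $i$ and $j$ into one leg $p$:
\[
\lambda_p=\lambda_i,\qquad\tl_p=\tl_i+\tl_j,\qquad r=\tl_j .
\]
We write its points as $(q,r)$ and note that $[ij]=\det(\tl_p,r)$. For other legs $k,l$, the shifts $(k,l)$ and $(i,k)$ fix $r$ and act on $q$ as the shifts $(k,l)$ and $(p,k)$. The shift $(i,j)$ multiplies $\lambda_j$ by $t=1+w$. After rescaling leg $j$ we see that a function $f$ with helicities $h$ takes the value
\begin{equation}\label{eq:selfshift}
t^{-2h_j}f(q,tr)
\end{equation}
at the shifted point. This formula will turn decay at infinity into a bound on the degree in $r$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first check that the tree amplitudes lie in $W(h)$. This is the only step that uses results from physics. We then show by induction on $n$ that $W(h)$ has dimension at most one.

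\subsection{Existence}
We use the following standard properties of the tree amplitude $M$.
\begin{enumerate}
\item By the Feynman rules, $M$ is a sum over allowed trees of polynomials in momenta and polarization vectors, divided by $s_\Gamma$. The polarization vectors have denominators $\det(\nu,\lambda_a)$ or $\det(\tilde\nu,\tl_a)$, and $M$ does not depend on the reference spinors $\nu,\tilde\nu$ \cite{EH15}.
\item On $s_T=0$ the function $s_TM$ is a sum of products of two tree amplitudes. Graviton amplitudes have total degree two in the brackets. If both signs occur at least twice in $h$, then $M\neq0$ \cite{EH15}.
\item If $h_a\leq h_b$, then under the shift $(a,b)$ graviton amplitudes are $O(w^{-2})$ and gluon amplitudes are $O(w^{-1})$ \cite{AHK08}. Colour-ordered gluon amplitudes are $O(w^{-2})$ if moreover $a$ and $b$ are not neighbours \cite{BI12}.
\end{enumerate}
Choosing the reference spinors in general position with respect to a given point, (1) gives (L). Property (3) is (U). For (C) we include a short proof in the form we need.

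\begin{lem}\label{lem:existence}
The graviton tree amplitudes satisfy \emph{(C)}.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=4$ being empty. Work in the coordinates of \eqref{eq:local}. By $\SL_2\times\SL_2$ we may assume $z_a=\tilde z_a=0$ for one $a\in S$. Multiply all $z_a,\tilde z_a$ with $a\in S$ by $\epsilon$, and suppose that $M$ has order $-e<0$ in $\epsilon$.

By Lemma~\ref{lem:blocks} the leading coefficient is a polynomial in these variables divided by $\prod_{T\subseteq S}s_T$. It has negative degree, so it has a pole along a component $H$ of some $s_T=0$. Since $H$ is invariant under the scaling, $s_TM$ has order exactly $2-e$ on $H$.

On $H$ this function is a sum of products $M_LM_R$, where $M_L$ involves the legs in $T$ and an inner leg. Write the spinors of the inner leg like those of $S$. Then the scaling applies $\operatorname{diag}(1,\epsilon)$ to all spinors of $M_L$, which multiplies $M_L$ by $\epsilon^2$. In $M_R$ the inner leg and the legs in $S\setminus T$ approach a general collinear configuration from a general direction. So $M_R$ stays bounded, by induction or trivially if $T=S$. Hence $2-e\geq2$, a contradiction.
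\end{proof}

\subsection{Uniqueness}

The central point is that the conditions of Definition~\ref{def:W} force the residues to factorize and are inherited by the factor.

\begin{lem}\label{lem:residue}
Let $n\geq5$ and $M\in W(h)$. Let $\{i,j\}$ be an allowed channel with $h_i\leq h_j$, and let $F$ be the restriction of $s_{ij}M$ to $\{\lambda_i=\lambda_j\}$. If $h_j=-\sigma$, then $F=0$. If $h_j=\sigma$, then
\[
F(q,r)=[ij]^\sigma B(q)\qquad\text{with }B\in W(h'),
\]
where $h'_p=h_i$ and the other helicities are unchanged.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:blocks} no other channel vanishes identically on $\{\lambda_i=\lambda_j\}$, so $F$ is defined. Near a point $(q,r)$ without zero spinors, (L) gives
\begin{equation}\label{eq:restricted}
F=\sum_{\Gamma}\frac{f_\Gamma}{s_\Gamma/s_{ij}},
\end{equation}
summed over the trees that contain the channel $\{i,j\}$. The denominators are those of the allowed trees on the legs of $X_{n-1}$, and they do not depend on $r$. So for general $q$ the function $F(q,\cdot)$ is regular on $\C^2\setminus\{0,\tl_p\}$. Hence $F$ is a polynomial in $r$.

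Next we bound degrees. Write $s_{ij}M=(\Pi M)/(\Pi/s_{ij})$. On the divisor $\an{ij}=0$ the degree of the regular function $\Pi M$ can only drop, and Lemma~\ref{lem:drop} controls the denominator. For legs $k,l\notin\{i,j\}$ we obtain on this divisor
\begin{equation}\label{eq:degrees}
\begin{gathered}
\deg_{ij}(s_{ij}M)\leq\deg_{ij}M,\qquad \deg_{kl}(s_{ij}M)\leq\deg_{kl}M,\\
\deg_{ik}(s_{ij}M)\leq\deg_{ik}M+1+\delta,
\end{gathered}
\end{equation}
where $\delta=1$ if $\{j,k\}$ is allowed and $\delta=0$ otherwise. We have $\gamma_{ij}=\sigma$. So the first inequality and \eqref{eq:selfshift} show that $F$ has degree at most $2h_j-\sigma$ in $r$. This proves $F=0$ if $h_j=-\sigma$. From now on let $h_j=\sigma$, so that $F$ has degree at most $\sigma$ in $r$.

We claim that $[ij]^\sigma$ divides $F$. If $\sigma=2$, then (C) shows that $s_{ij}M$ vanishes to order two along $K_{\{i,j\}}$, which gives the claim. If $\sigma=1$, let $\bar F$ be the restriction of $s_{ij}M$ to $\{\tl_i=\tl_j\}$. By parity it is a polynomial in $\lambda_j$. The function $s_{ij}M$ is regular at a general point of $K_{\{i,j\}}$. Rescaling the legs $j$ and $i$ by $\xi$ and $1-\xi$ gives
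\[
F(q,\xi\tl_p)=\xi^{2}(1-\xi)^{2h_i}\bar F(q,\xi\lambda_p).
\]
The left side has degree at most one in $\xi$ and a double zero at $\xi=0$, so it vanishes. This proves the claim. By degree, the quotient $B$ does not depend on $r$. Rescaling $i$ and $j$ together shows that $B$ has helicity $h_i+h_j-\sigma=h_i$ in $p$.

It remains to check the three conditions for $B$.

(L) Let $q_0$ be a point without zero spinors and choose $r_0$ with $\det(\tl_p,r_0)\neq0$ at $q_0$. Then $(q_0,r_0)$ has no zero spinors. Putting $r=r_0$ in \eqref{eq:restricted} and dividing by the unit $\det(\tl_p,r_0)^\sigma$ gives the required expression.

(U) The pairs $(k,l)$ are covered by \eqref{eq:degrees}. Since $[ij]$ has degree one under the shift $(i,k)$, we also get
\[
\deg_{pk}B\leq\deg_{ik}M+1+\delta-\sigma .
\]
As $h'_p=h_i$, inequality \eqref{eq:U} for $(p,k)$ follows once $\gamma_{pk}\leq\gamma_{ik}-1-\delta+\sigma$. For $\sigma=2$ both sides equal $2$. For $\sigma=1$ and $\delta=0$ we have $\gamma_{pk}=\gamma_{ik}$. For $\sigma=1$ and $\delta=1$ the leg $k$ is a neighbour of $j$ but not of $i$, so $\gamma_{pk}=1$ and $\gamma_{ik}=2$. The pair $(k,p)$ follows from the pair $(p,k)$.

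(C) Let $\sigma=2$ and let $S'$ be a set of legs of $X_{n-1}$ with $2\leq|S'|\leq n-4$. If $p\notin S'$, put $S:=S'$ and $K':=K_{S'}\times\C^2$. If $p\in S'$, let $S$ arise from $S'$ by replacing $p$ with $i$ and $j$, and let $K'$ be the closure of the points $(q,\xi\tl_p)$ with $q\in K_{S'}$. In both cases $|S|\leq n-3$ and $K'\subseteq K_S$.

By Lemma~\ref{lem:blocks}, the factors of $\Pi/s_{ij}$ that vanish on $K'$ are the $s_T$ with $T\subseteq S$ and $T\neq\{i,j\}$. By \eqref{eq:local} each of them has order two, both along $K_S$ in $X_n$ and along $K'$ in $\{\lambda_i=\lambda_j\}$. The order of $\Pi M$ can only grow. Hence
\[
\mu_{K'}(F)\geq\mu_{K_S}(s_{ij}M)\geq\mu_{K_S}(s_{ij})=\mu_{K'}([ij]^2),
\]
where the last two numbers are $0$ in the first case and $2$ in the second. Since $B$ does not depend on $r$, we conclude that $\mu_{K_{S'}}(B)=\mu_{K'}(B)\geq0$.
\end{proof}

We call $B$ the \emph{residue} of $M$ along $\an{ij}=0$. It has one positive leg fewer than $M$, and it is zero exactly when $M$ has no pole along this divisor. By parity there are also residues along $[ij]=0$, which have one negative leg fewer. The next lemma shows that we never have to compute any other residue.

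\begin{lem}\label{lem:twoparticle}
For $n\geq5$, every non-zero $M\in W(h)$ has a pole along a two-particle divisor.
\end{lem}
\begin{proof}
Assume the contrary. Then $M$ is a regular function divided by the product of the $s_U$ along which it has a pole, and these channels have at least three legs on each side. There is at least one such pole, because a regular function of negative degree under a shift is zero. Choose a pole $T|T^c$ with $|T^c|$ minimal, and legs $a,b\in T^c$ with $h_a\leq h_b$.

We work on $Y_a$ with $u$ fixed and general, and we name each channel by its side not containing $a$. Let $F\neq0$ be the restriction of $s_TM$ to the hyperplane $s_T=0$. Since $b\notin T$, this hyperplane is invariant under translation of $z_b$, and by \eqref{eq:linear} the degree of $F$ in $z_b$ is at most $\deg_{ab}M<0$. So $F$ has a pole along $Z:=\{s_T=s_U=0\}$ for some pole $U$ of $M$ with $b\in U$. By minimality neither $U$ nor $U^c$ is a proper subset of $T^c$. Therefore $U\setminus T$, $T\setminus U$ and $T\cap U$ are all non-empty.

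We show that (L) forbids this pole. A general point of $Z$ has no zero spinors. Otherwise $Z$ would be the space $\sum z_cu_c=0$, and $s_T$ would be a non-zero linear form in this vector. Such a form omits at most one variable, while $s_T$ omits at least two. So (L) applies at a general point of $Z$. It shows that there is a channel $E\neq T$ that lies in a common tree with $T$ and vanishes on $Z$.

Thus $s_E=\alpha s_U+\beta s_T$, and $E$ is disjoint from $T$ or nested with it. The variables involved show that $\alpha\beta\neq0$ and that $E$ contains $U\setminus T$ and $T\setminus U$. This forces $E=T\cup U$. The vectors $u_c$ with $c\in E$ are general, because $|E|\leq n-2$. Comparing coefficients in \eqref{eq:linear}, we see that $u_c$ is parallel to
\[
\begin{cases}
u_E-\beta u_T&\text{for }c\in T\setminus U,\\
u_E-\alpha u_U-\beta u_T&\text{for }c\in T\cap U,\\
u_E-\alpha u_U&\text{for }c\in U\setminus T.
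\end{cases}
\]
As $|T|\geq3$, one of the first two cases holds for two different legs, and then the corresponding vector is zero. In the first case $u_E$ is parallel to $u_T$. In the second case $u_c$ is parallel to $u_T$ for $c\in U\setminus T$. Both contradict the generality of $u$.
\end{proof}

Let $n_+$ and $n_-$ be the numbers of positive and negative entries of $h$. If $n\geq5$ and $n_\pm\geq2$, we call the divisor $\an{ij}=0$ \emph{active} when $\{i,j\}$ is allowed, contains a positive leg, and $n_+\geq3$. Active divisors $[ij]=0$ are defined by parity. If $n_+=n_-=2$, the active divisors are the $L_{\{i,j\}}$ for which $\{i,j\}$ is allowed and contains a positive leg.

\begin{prop}\label{prop:poles}
If $n_+\leq1$ or $n_-\leq1$, then $W(h)=0$. Otherwise every non-zero $M\in W(h)$ has a pole along every active divisor.
\end{prop}

We treat the start of the induction separately.

\begin{lem}\label{lem:four}
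Proposition~\ref{prop:poles} holds for $n=4$, and in this case $\dim W(h)\leq1$.
\end{lem}
\begin{proof}
On $X_4^*$ there is a regular function $\kappa$ with $[ab]=\pm\kappa\an{cd}$ whenever $\{a,b,c,d\}=\{1,2,3,4\}$. It is invariant under all shifts. By parity we may assume $n_-\leq2$. Define
\[
\Phi:=\kappa^{2\sigma},\qquad \Phi:=\kappa^{4\sigma}\prod_{c\neq a}\an{ac}^{2\sigma},\qquad\Phi:=\kappa^{2\sigma}\an{ab}^{4\sigma}
\]
if the set of negative legs is $\emptyset$, $\{a\}$ or $\{a,b\}$, respectively. Then $\Phi$ has helicities $h$.

For $M\in W(h)$ the function $G:=\Pi M/\Phi$ has helicities zero. A general point of $X_4$ is determined by $(s_{12},s_{23})$ up to $\SL_2\times\SL_2$ and rescaling of legs, so $G$ is a rational function of these two variables. The function $\Phi$ is a unit where no channel vanishes. It is also generically a unit on at least one of the two divisors $L_{\{c,d\}}$ and $L_{\{c,d\}^c}$ in each channel, and each of these dominates the line $s_{cd}=0$. Hence $G$ is a polynomial.

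For all $c\neq d$ we have $\deg_{cd}\Pi=\gamma_{cd}$. So (U) says that $\deg_{cd}(G\Phi)\leq0$ whenever $d$ is positive. If $n_-=1$, take $c$ and $d$ both positive. Then $\deg_{cd}\Phi>0$, so $G=0$. In the other two cases fix a positive leg $d$. The three shifts $(c,d)$ fix $\Phi$ and move $(s_{12},s_{23})$ in three different directions. So $G$ is constant.

If $n_-=2$, then $\Phi/\Pi$ has a pole along each active divisor. If $n_-=0$, apply $\operatorname{diag}(1,\epsilon)$ to $\lambda$. The limit point has no zero spinors, so (L) gives $M=O(\epsilon^{-1})$. But $\Phi/\Pi$ has a pole of order at least four in $\epsilon$, so $G=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
Let $n\geq5$ and use induction. Taking a residue does not increase $n_+$ or $n_-$. So if one of them is at most one, all residues vanish, and $W(h)=0$ by Lemma~\ref{lem:twoparticle}. Now let $n_+\geq n_-\geq2$, which suffices by parity. For the same reason the residues along divisors that are not active vanish.

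Call two active divisors \emph{linked} if their pairs of legs are disjoint and each of them stays active in the residue along the other. Let $D$ and $D'$ be linked, with pairs $\{i,j\}$ and $\{k,l\}$. We claim that if $M$ has no pole along $D$, then it has none along $D'$.

Let $B$ be the residue along $D'$. Take a general point $q$ of the divisor of $X_{n-1}$ corresponding to $D$, and a general $r$. Then $D$ and $D'$ are the only components of $\Pi=0$ through $(q,r)$. For $n\geq6$ this follows from Lemma~\ref{lem:blocks} with the blocks $\{i,j\}$, $\{k,l\}$ and singletons. For $n=5$ all channels are pairs and both divisors are given by angle brackets. Here $\an{ij}$ is the only angle bracket vanishing at $q$. The only square bracket vanishing at $q$ involves the merged leg, so none vanishes at $(q,r)$. It follows that $s_{kl}M$ is regular at $(q,r)$, and $B$ is regular at $q$. Thus $B$ has no pole along an active divisor, and $B=0$ by induction. This proves the claim.

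By Lemma~\ref{lem:twoparticle} it remains to show that the graph of linked divisors is connected. Any two pairs of legs are pairs of neighbours in some cyclic order. So also for $\sigma=2$ we may fix a cyclic order and consider only the edges of this $n$-gon. Each edge meets two others. We call an edge \emph{positive} if it contains a positive leg. There are at least $n_++1$ positive edges.

Let $n_+\geq4$. The angle divisors of two disjoint positive edges are linked. If these five or more divisors fell into two groups without links between them, an edge of the smaller group would meet three others. So they are connected. Every active square divisor is linked to one of them, since its edge is disjoint from all but three edges.

Let $n_+=n_-=3$. An active angle divisor and an active square divisor are linked if their edges are disjoint. Take two consecutive positive edges. The three legs they do not cover span two further edges, and one of these contains a negative leg. Its square divisor is linked to both angle divisors. The positive edges form a path or the whole hexagon, so all angle divisors are connected. There are at least four of them, so every active square divisor is linked to one.

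Let $n_+=3$ and $n_-=2$. Only angle divisors are active, and disjoint positive edges are linked. The disjointness graph of the edges of a pentagon is a cycle, and at most one edge fails to be positive. So the graph is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vanishing statement is part of Proposition~\ref{prop:poles}. Let $n_\pm\geq2$ and $n\geq5$. Then an active divisor exists, and by the proposition the residue along it is an injective linear map $W(h)\to W(h')$. By induction and Lemma~\ref{lem:four} we get $\dim W(h)\leq1$. The tree amplitude is a non-zero element of $W(h)$ by the first subsection.
\end{proof}

\section{Reduction to Interpolation for MHV Numerators}\label{sec:mhv}

We turn to Theorem~\ref{thm:mhv}. Its first half follows from the tree formula \cite{NSVW10}, which is equivalent to Hodges' determinant by the matrix-tree theorem \cite{FH12}. For any two legs $k,l$ it reads
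\[
\frac{N_n}{\Delta_n}=\frac{\pm1}{\an{kl}^2}\sum_\tau\ \prod_{ab\in\tau}\frac{[ab]}{\an{ab}}\prod_{c\neq k,l}\big(\an{ck}\an{cl}\big)^{\deg_\tau(c)-2},
\]
where $\tau$ runs over the spanning trees on the other $n-2$ legs.

\begin{prop}\label{prop:hodges}
The Hodges numerator satisfies \eqref{eq:nullity} for $2\leq|S|\leq n-2$.
\end{prop}
\begin{proof}
Choose $k,l\notin S$. Along $L_S$ a bracket $\an{ab}$ has order one if $a,b\in S$ and order zero otherwise. A tree has at most $|S|-1$ edges inside $S$, so every term has order at least $1-|S|$. Since $\Delta_n$ has order $\binom{|S|}2$, the claim follows.
\end{proof}

For the converse let $V_n'\subseteq V_n$ be the subspace defined by \eqref{eq:nullity} for $|S|=n-2$. By Lemma~\ref{lem:chart} an element of $V_n$ has degree $(n-1)(n-4)/2$ in $z$ on each chart $Y_a$, and it lies in $V_n'$ exactly when
\begin{equation}\label{eq:mhvdeg}
\deg_{ab}N\leq n-4\qquad\text{for all }a\neq b.
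\end{equation}
For $n=4$ we let $V_4'$ consist of all regular functions on $X_4^*$ with the degrees and helicities given by the formulas for $V_n$. Such a function is $\kappa$ times a polynomial in $\lambda$ of degree zero, so $V_4'=\C\kappa$.

The role of (C) is now played by a classical degree count, which produces further zeros from \eqref{eq:mhvdeg}.

\begin{lem}\label{lem:soft}
Let $n\geq5$. Every $N\in V_n'$ vanishes on $X_n^*\cap\{\tl_j=0\}$.
\end{lem}
\begin{proof}
Let $f\neq0$ be a translation invariant homogeneous polynomial of degree $D$ whose degree in each $z_c$ is at most $d_c$. Then $f$ is a lowest weight vector in the $\mathfrak{sl}_2$-module $\bigotimes_c\operatorname{Sym}^{d_c}\C^2$, of weight $2D-\sum d_c$. Hence $2D\leq\sum d_c$.

Now restrict $N$ to the subspace $u_j=0$ of $Y_a$, for some $a\neq j$. Where $\tl_j=0$, the function $N$ is a homogeneous polynomial of degree $n-5$ in $\lambda_j$. So we may take $d_j=n-5$, and $d_c=n-4$ for the other legs by \eqref{eq:mhvdeg}. Then $\sum d_c=(n-1)(n-4)-1<2D$, and the restriction is zero. The claim follows by invariance and continuity.
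\end{proof}

\begin{lem}\label{lem:mhvres}
Let $n\geq5$ and $N\in V_n'$. On $\{\lambda_i=\lambda_j\}$ we have
\[
N=[ij]\prod_{k\neq i,j}\an{pk}\cdot N'(q)\qquad\text{with }N'\in V_{n-1}'.
\]
\end{lem}
\begin{proof}
The restriction is a polynomial in $r$. By \eqref{eq:selfshift} with $-2h_j=n-5$ and by \eqref{eq:mhvdeg}, it has degree at most one. By Lemma~\ref{lem:soft} it vanishes at $r=0$ and at $r=\tl_p$. So it equals $[ij]C(q)$. The function $C$ is regular where $\tl_p\neq0$, and hence on all of $X_{n-1}$.

Take a general $q\in X_{n-1}^*$ with $\lambda_k=\lambda_p$ and put $r=\tl_k$. At this point $\lambda_j=\lambda_k$ and $[jk]=0$, so $N$ vanishes by the first paragraph applied to the pair $\{j,k\}$. But $[ij]=[pk]\neq0$, so $C(q)=0$. Therefore $N':=C/\prod_k\an{pk}$ is regular on $X_{n-1}^*$, and on $X_{n-1}$ if $n\geq6$.

Compared with $N$, it has lost $n-2$ angle brackets and one square bracket. Rescaling a leg $k\neq p$ multiplies it by $t^{n-6}$, and rescaling $p$ multiplies it by $t^{2(n-5)+2-(n-2)}=t^{n-6}$. So its degrees and helicities are those of $V_{n-1}$. The factor $[ij]\prod_k\an{pk}$ has degree one under the shifts $(k,l)$ and $(i,k)$. Hence $\deg_{kl}N'$ and $\deg_{pk}N'$ are at most $n-5$. For $n\geq6$, Lemma~\ref{lem:chart} gives $\deg_{kp}N'=\deg_{pk}N'$, so \eqref{eq:mhvdeg} holds for $N'$.
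\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhv}]
We show by induction that a non-zero $N\in V_n'$ does not vanish identically on any $L_{\{i,j\}}$. This holds for $\kappa$. Let $n\geq5$ and suppose that $N$ vanishes on $L_{\{i,j\}}$. For a disjoint pair $\{k,l\}$, the function $N'$ that Lemma~\ref{lem:mhvres} attaches to $\{k,l\}$ also vanishes on $L_{\{i,j\}}$. So $N'=0$, and $N$ vanishes on $L_{\{k,l\}}$. For $n\geq5$ the disjointness graph on pairs is connected. Thus $\Delta_n$ divides $N$, and since $N$ has smaller degree in $\lambda$, we get $N=0$.

Consequently $N\mapsto N'$ is injective and $\dim V_n'\leq\dim V_4'=1$. Proposition~\ref{prop:hodges} shows that $N_n$ spans $V_n'$.
\end{proof}

\section{Examples and Counterexamples}\label{sec:ex}

We close with three examples on the sharpness of the hypotheses. The first shows that (L) cannot be weakened to having simple poles in the allowed channels.

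\begin{ex}
Let $\sigma=1$ and $M=1/(\an{12}\an{23}\cdots\an{n1})$. All its helicities are $+1$, the product $\Pi M$ is regular, and (U) holds. Yet $W(h)=0$. To see that (L) fails, apply $\operatorname{diag}(1,\epsilon)$ to $\lambda$. Then $M$ grows like $\epsilon^{-n}$, while a tree has only $n-3$ inner edges.
\end{ex}

The order in Theorem~\ref{thm:mhv} cannot be lowered by one, even if the pair conditions of \cite{KOPTZ25} are imposed as well. Seven-point solutions of those conditions were found in \cite{MZ26,KVY26}. We use the Segre determinant as in \cite{KVY26}.

\begin{ex}
Let $n=7$. Let $\Theta$ be the determinant with rows $\lambda_a^2\otimes\tl_a\in\operatorname{Sym}^2\C^2\otimes\C^2$ for $a=1,\dots,6$, and put
\[
A:=\frac{\Theta}{\Delta_6}\,\Sigma,\qquad\Sigma:=\sum_{k=1}^6\frac{[7k]\an{k\nu}\an{k\nu'}}{\an{7k}\an{7\nu}\an{7\nu'}} .
\]
On $X_7$ the soft factor $\Sigma$ does not depend on the spinors $\nu,\nu'$. So $N:=\Delta_7A$ lies in $V_7$. It vanishes wherever $\an{ab}=[ab]=0$, through $\Theta$ if $a,b\leq6$ and through the numerator of $\Sigma$ otherwise.

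Let $a,b\leq6$. Under the shift $(a,b)$ the leading coefficients of the rows $a$ and $b$ are proportional, so $\deg_{ab}(\Theta/\Delta_6)\leq2-4$. Taking $\nu=\lambda_a$ and $\nu'=\lambda_b$ shows $\deg_{ab}\Sigma\leq0$. Under the shift $(a,7)$ the first factor has degree at most one, and taking $\nu=\lambda_a$ with $\nu'$ constant shows $\deg_{a7}\Sigma\leq-2$. So $A$ decays under every shift. By Lemma~\ref{lem:chart}, $N$ has order at least $5=\binom42-1$ along each $L_S$ with $|S|=5$.

On $\{\lambda_6=\lambda_7\}$ the function $N$ is $[67]\,\Theta$ times a non-zero function of $\lambda$. The determinant $\Theta$ is non-zero on $X_6$ \cite{KVY26} and linear in $\tl_6=\tl_p-r$. So $N$ has degree two in $r$, and by Lemma~\ref{lem:mhvres} it is not a multiple of $N_7$.
\end{ex}

Finally, Theorem~\ref{thm:mhv} needs the degrees of $V_n$, whereas Theorem~\ref{thm:main} fixes no degree.

\begin{ex}
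Let $G$ be a simple $4$-regular graph on the legs and put $A:=\prod_{ab\in G}\an{ab}^{-1}$. Like $N_n/\Delta_n$, this function has helicity $2$ in every leg and only simple poles along the divisors $\an{ab}=0$. It decays at least like $w^{-3}$ under every shift. It contains no square brackets, so $\Delta_nA\notin V_n$.
\end{ex}

\end{document}
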